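\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\newtheorem{abccor}[abcthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gen}{\operatorname{gen}}

\title{Minimal genus in right angled Artin groups, one torus at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Kastenholz and Mutanguha proved that, in the right angled Artin group of a
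complete graph, a complete bipartite graph or a tree, the minimal genus of a
second homology class is half the rank of its cap product matrix, and is attained
by disjoint tori. We replace their three arguments with one short induction,
whose only input is B\'ezout's identity and a step of Gaussian elimination. The
same step gives their description of the classes carried by one torus, and a
commutator identity gives their pentagon example. Separately, we show that the
formula, which they conjectured for all graphs, fails for the graph of the cube.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the surfaces that represent a given second homology class of
a right angled Artin group. Homology has integer coefficients throughout. For a
space $X$ and $\al\in H_2(X)$, the \emph{minimal genus} $\gen(\al)$ is the least
genus of a closed oriented surface $\Sigma$ admitting a map
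$f\colon\Sigma\to X$ with $f_*[\Sigma]=\al$. The surface may be disconnected or
empty, and its genus is summed over components. For a group, one takes $X$ to be
a classifying space.

A finite simple graph $\G$ with vertex set $V$ defines the \emph{right angled
Artin group} (RAAG)
\[
A_\G=\langle\, V \mid vw=wv \text{ whenever $v$ and $w$ are adjacent}\,\rangle .
\]
A class $\al\in H_2(A_\G)$ is recorded by a skew-symmetric integer matrix
$M_\al$, the matrix of the cap product with $\al$. The number
$\frac12\rk M_\al$, called the \emph{cap bound}, is at most $\gen(\al)$. Boyd,
Kastenholz and Mutanguha \cite{BKM} raised two questions.

\begin{question}\label{q:cap}
Does the minimal genus in a RAAG always equal the cap bound?
\end{question}

\begin{question}\label{q:tori}
Is the minimal genus in a RAAG always attained by disjoint tori?
\end{question}

\subsection{Results}
The main result of \cite{BKM} answers both questions for three families of
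graphs. Our purpose is to give it a single short proof.

\begin{abcthm}[{\cite[Theorems A and B]{BKM}}]\label{thm:main}
Suppose that each component of $\G$ is a complete graph, a complete bipartite
graph or a tree. Then every $\al\in H_2(A_\G)$ satisfies
$\gen(\al)=\frac12\rk M_\al$, and is represented by a disjoint union of that
many tori.
\end{abcthm}

The idea is that one column of $M_\al$ provides two commuting elements of
$A_\G$, and subtracting the torus they span lowers the rank by two. The shape of
the graph is used only to see that the two elements commute.

The remaining results of \cite{BKM} follow with little extra work.

\begin{abccor}[{\cite[Corollary C]{BKM}}]\label{cor:3mfd}
Let $X$ be a connected $3$-manifold whose fundamental group is a RAAG, and let
$\al\in H_2(X)$. Then $\gen(\al)$ is half the rank of
$\al\cap-\colon H^1(X)\to H_1(X)$. If this number is positive, it is attained by
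a disjoint union of tori.
\end{abccor}

\begin{abcthm}[{\cite[Theorem D]{BKM}}]\label{thm:torus}
For any $\G$, a nonzero class $\al\in H_2(A_\G)$ is represented by a torus
exactly when $\rk M_\al=2$. In that case its support is a complete multipartite
graph.
\end{abcthm}

\begin{abcthm}[{\cite[Theorem E]{BKM}}]\label{thm:pentagon}
If $\G$ is the pentagon, then some class in $H_2(A_\G)$ has minimal genus two
but is not represented by fewer than three tori.
\end{abcthm}

It is conjectured in \cite{BKM} that Question~\ref{q:cap} has a positive answer.
Our last result, which appears to be new, disproves this. It shows that
Theorem~\ref{thm:main} does not extend even to all bipartite graphs.

\begin{abcthm}\label{thm:crown}
For $n\ge4$, let $\G$ be the complete bipartite graph $K_{n,n}$ with a perfect
matching removed. Some class in $H_2(A_\G)$ has cap bound two and minimal genus
at least $\max\{3,\,1+\frac13\log_2 n\}$.
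\end{abcthm}

\subsection{Earlier work and context}
In \cite{BKM}, complete graphs are handled with the normal form of a
skew-symmetric integer matrix, complete bipartite graphs with an integral rank
factorisation, and trees with an induction on minimal coverings by stars.
Theorem~\ref{thm:torus} is proved there by a case analysis around a maximal
multipartite subgraph, and Theorem~\ref{thm:pentagon} by a Van Kampen diagram. We
need none of these, and we assume no result of \cite{BKM}. The cap bound, the
choice of the pentagon and the elements $u_i$ in Section~\ref{sec:torus} do come
from that paper.

The linear algebra is classical. Lemma~\ref{lem:reduce} is a skew-symmetric form
of Wedderburn's rank reduction \cite{Wedderburn}, and a step of this kind begins
the usual proof of the normal form. Pivoting at a leaf is the standard way to
find the rank of a matrix supported on a tree, and \cite{BKM} uses it too.
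Gregory, Vander Meulen and Shader \cite{GVS} studied the graphs on which every
skew-symmetric matrix of rank $2k$ is a sum of $k$ matrices of rank two supported
on the same graph. The link between skew rank two and complete multipartite
graphs appears in \cite{IMA}. Our contribution to Theorem~\ref{thm:main} is to
arrange the elimination so that, in all three families at once, it stays integral
and the term removed visibly comes from commuting elements. The curves used for
Theorem~\ref{thm:crown} are the dissection curves of Crisp and Wiest \cite{CW}.

\subsection{Outline}
Section~\ref{sec:prelim} translates surfaces into matrices.
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:3mfd}, and Section~\ref{sec:torus} proves
Theorem~\ref{thm:torus}. The examples for Theorems~\ref{thm:pentagon}
and~\ref{thm:crown} occupy Sections~\ref{sec:pentagon} and~\ref{sec:crown}.
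Nothing else depends on them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Right angled Artin groups}
The \emph{Salvetti complex} $\Sal_\G\subseteq(S^1)^V$ is the union of the
coordinate subtori indexed by the cliques of $\G$. It is a classifying space for
$A_\G$ \cite{CD}. Its cellular boundary maps vanish, so $H_1(A_\G)=\Z^V$, and
$H_2(A_\G)$ has a basis consisting of one coordinate $2$-torus for each edge.

We identify each vertex $v$ with a standard column vector in $\Z^V$, and write
$v^*\in H^1(A_\G)$ for the dual basis element. The image of $g\in A_\G$ in $\Z^V$
is denoted by $\bar g$. The \emph{connection matrix} of $\al\in H_2(A_\G)$ is the
skew-symmetric matrix
\[
(M_\al)_{vw}=\langle v^*\cup w^*,\al\rangle=\langle w^*,\al\cap v^*\rangle .
\]
It depends additively on $\al$. Like that of any skew-symmetric rational matrix,
its rank is even. For $a,b\in\Z^V$ we put $a\wedge b=ab^T-ba^T$, a matrix of rank
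at most two.

\subsection{Surfaces and the cap product inequality}
Let $\Sigma_k$ be the connected closed oriented surface of genus $k$, with
standard generators $s_1,t_1,\dots,s_k,t_k$ of its fundamental group. We write
$[g,h]=ghg^{-1}h^{-1}$.

\begin{lem}\label{lem:surface}
There is a map $f\colon\Sigma_k\to\Sal_\G$ sending $s_i,t_i$ to given elements
$g_i,h_i\in A_\G$ if and only if $\prod_i[g_i,h_i]=1$. The class it represents
has connection matrix $\sum_i\bar g_i\wedge\bar h_i$.
\end{lem}

\begin{proof}
The first claim holds because the $2$-cell of $\Sigma_k$ is attached along
$\prod_i[s_i,t_i]$. For the second, put $\xi=f^*v^*$ and $\eta=f^*w^*$ in the
formula for the cup product on a surface \cite[Example~3.7]{Hatcher}:
\[
\langle\xi\cup\eta,[\Sigma_k]\rangle
=\sum_i\bigl(\xi(s_i)\eta(t_i)-\xi(t_i)\eta(s_i)\bigr).\qedhere
\]
\end{proof}

In particular, the basis torus of an edge $\{v,w\}$ has matrix $\pm v\wedge w$.
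So $\al\mapsto M_\al$ identifies $H_2(A_\G)$ with the group of skew-symmetric
integer matrices whose nonzero entries occur only at pairs of adjacent vertices.
The edges with nonzero entry, together with their endpoints, form the
\emph{support} $\supp(\al)$.

\begin{prop}\label{prop:cap}
Every $\al\in H_2(A_\G)$ satisfies $\gen(\al)\ge\frac12\rk M_\al$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:surface} to each component of a representative of minimal
genus. This expresses $M_\al$ as a sum of $\gen(\al)$ matrices of rank at most
two.
\end{proof}

\section{Equality in the cap product inequality}\label{sec:main}

We first record the elimination step.

\begin{lem}\label{lem:reduce}
Let $M$ be a skew-symmetric integer matrix, and let $b$ be a nonzero column of
$M$ divided by the greatest common divisor of its entries. Let $\varphi$ be an
integer vector with $\varphi^Tb=1$, and put $a=M\varphi$. Then
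$\rk(M-a\wedge b)\le\rk M-2$.
\end{lem}

\begin{proof}
Let $W$ be the rational column space of $M$, and let $M'=M-a\wedge b$. As
$a,b\in W$, the columns of $M'$ lie in $W$. Skew-symmetry gives $\varphi^Ta=0$
and $\varphi^TM=-a^T$, so
\[
\varphi^TM'=-a^T-(\varphi^Ta)\,b^T+(\varphi^Tb)\,a^T=0 .
\]
Thus $\varphi^T$ vanishes on the columns of $M'$ but not on $b\in W$. Hence
$\rk M'<\rk M$, and both ranks are even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cap}, it is enough to represent $\al$ by at most
$\frac12\rk M_\al$ tori. We induct on the rank. If it is zero, then $\al=0$ and
the empty surface will do.

Otherwise pick a vertex $v$ of $\supp(\al)$, taking it to be a leaf of
$\supp(\al)$ if its component in $\G$ is a tree. Let $S$ be the set of neighbours
of $v$ in $\supp(\al)$, and let $N$ be the set of vertices adjacent in $\G$ to
some vertex of $S$. Then
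\begin{equation}\label{eq:commute}
\text{every generator in $S$ commutes with every generator in $N$.}
\end{equation}
Indeed, in a complete component all generators commute. In a complete bipartite
component, $S$ and $N$ lie on opposite sides. In a tree, $S$ is a single vertex.

Let $b$ be column $v$ of $M_\al$ divided by the greatest common divisor of its
entries. It is supported on $S$, and B\'ezout's identity gives an integer vector
$\varphi$, also supported on $S$, with $\varphi^Tb=1$. Then $a=M_\al\varphi$ is
supported on $N$. By \eqref{eq:commute}, the elements
\[
g=\prod_{w\in N}w^{a_w}\qquad\text{and}\qquad h=\prod_{w\in S}w^{b_w}
\]
commute, whichever order is used in the products. By Lemma~\ref{lem:surface} they
define a torus, whose class $\beta$ has $M_\beta=a\wedge b$.
Lemma~\ref{lem:reduce} gives $\rk M_{\al-\beta}\le\rk M_\al-2$, and we apply the
induction hypothesis to $\al-\beta$.
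\end{proof}

\begin{remark}
Each term $a\wedge b$ that we remove is an elementary wedge. For a complete
bipartite graph it is a pure tensor, since $a$ and $b$ live on opposite sides.
For a tree it is supported on a star, since $\pm b$ is a vertex. Any term of one
of these types has rank at most two, so no shorter decomposition exists. This
recovers the descriptions of $\gen(\al)$ in \cite{BKM} as the least number of
elementary wedges, pure tensors or labelled stars that sum to $\al$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:3mfd}]
Droms \cite{Droms} showed that if $A_\G$ is the fundamental group of a
$3$-manifold, then every component of $\G$ is a tree or a triangle. So
Theorem~\ref{thm:main} applies to $\G$. Let $c\colon X\to\Sal_\G$ induce an
isomorphism on fundamental groups, and put $k=\frac12\rk M_{c_*\al}$. By
naturality, $\al\cap-$ has rank $2k$, and $\gen(\al)\ge\gen(c_*\al)=k$.

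The $k$ commuting pairs that represent $c_*\al$ also define $k$ tori in $X$. By
Hopf's exact sequence $\pi_2(X)\to H_2(X)\to H_2(A_\G)\to0$, their total class
differs from $\al$ by the class of a sphere. Adding this sphere does not change
the genus. If $k>0$, it can be absorbed into one of the tori by a connected sum.
\end{proof}

\section{Classes represented by one torus}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
If a torus represents $\al\ne0$, then $\rk M_\al$ is positive, even and at most
two. Conversely, suppose that $\rk M_\al=2$. Lemma~\ref{lem:reduce}, applied to
any nonzero column, gives $M_\al=a\wedge b$ with $a,b\in\Z^V$. Setting
$p_v=(a_v,b_v)\in\Z^2$, we have
\[
(M_\al)_{vw}=\det(p_v,p_w).
\]
Sort the vertices with $p_v\ne0$ into classes $X_1,\dots,X_n$ according to the
line spanned by $p_v$. The determinant is nonzero exactly when $v$ and $w$ belong
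to two different classes. So $\supp(\al)$ is the complete multipartite graph with
parts $X_1,\dots,X_n$.

Let $(q_i,r_i)$ be a primitive integer vector on the $i$th line. For $v\in X_i$
write $p_v=m_v(q_i,r_i)$ with $m_v\in\Z$, and put $u_i=\prod_{v\in X_i}v^{m_v}$.
Vertices in different parts are adjacent, so the $u_i$ commute with one another.
Hence $g=\prod_iu_i^{q_i}$ and $h=\prod_iu_i^{r_i}$ commute. Since $\bar g=a$ and
$\bar h=b$, the torus they define represents $\al$.
\end{proof}

\section{An example for Question~\ref{q:tori}}\label{sec:pentagon}

\begin{proof}[Proof of Theorem~\ref{thm:pentagon}]
Number the vertices $v_1,\dots,v_5$ cyclically. Then
\[
[v_1v_3,\,v_4v_2]=[v_1,v_4]=[v_1v_5,\,v_4v_5].
\]
On the left, $v_3$ cancels because it commutes with $v_4v_2$, and then $v_2$
cancels because it commutes with $v_1$. On the right, $v_5$ commutes with both
$v_1$ and $v_4$. Therefore $[v_1v_3,v_4v_2][v_4v_5,v_1v_5]=1$, and
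Lemma~\ref{lem:surface} gives a surface of genus two whose class $\al$ has
\begin{align*}
M_\al&=(v_1+v_3)\wedge(v_4+v_2)+(v_4+v_5)\wedge(v_1+v_5)\\
&=v_1\wedge v_2-v_2\wedge v_3+v_3\wedge v_4+v_4\wedge v_5+v_5\wedge v_1 .
\end{align*}
All five edges lie in the support. A complete multipartite subgraph of the
pentagon has no cycle of length three or four, so it is a star and has at most
two edges. By Theorem~\ref{thm:torus}, at least three tori are needed to
represent $\al$. Spheres represent zero, so this also rules out genus at most
one, and $\gen(\al)=2$.
\end{proof}

\section{An example for Question~\ref{q:cap}}\label{sec:crown}

\begin{proof}[Proof of Theorem~\ref{thm:crown}]
Name the vertices $x_1,\dots,x_n,y_1,\dots,y_n$, so that the edges are the pairs
$\{x_i,y_j\}$ with $i\ne j$. For $n=4$ this is the graph of the cube. Define
$\al$ by
\[
(M_\al)_{x_iy_j}=i-j .
\]
The $n\times n$ matrix $(i-j)$ has rank two, so $\rk M_\al=4$ and the cap bound
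is two. Let $k=\gen(\al)\ge2$. After taking connected sums, we may represent
$\al$ by a map $f\colon\Sigma_k\to\Sal_\G\subseteq(S^1)^V$.

Write $f_v\colon\Sigma_k\to S^1$ for the coordinates of $f$, where $S^1$ is the
unit circle based at $1$. Approximate $f_v$ closely by a smooth map, and let
$C_v$ be the preimage of a regular value near $-1$. Then $C_v$ is a union of
disjoint oriented simple closed curves, it is Poincar\'e dual to $f^*v^*$, and
$f_v\ne1$ along it. Two properties follow.
\begin{enumerate}
\item The algebraic intersection number of $C_v$ and $C_w$ is
$\pm(M_\al)_{vw}$.
\item If $v$ and $w$ are distinct and not adjacent, then
$C_v\cap C_w=\emptyset$. This is because, at any point of $\Sal_\G$, the
coordinates different from $1$ form a clique.
\end{enumerate}

Let $P_i$ be the set of isotopy classes of essential components of $C_{x_i}$,
ignoring orientation. By (2), the $C_{x_i}$ are pairwise disjoint. A surface of
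genus $k\ge2$ carries at most $3k-3$ disjoint, pairwise non-isotopic essential
simple closed curves, so $|P_1\cup\dots\cup P_n|\le3k-3$.

Suppose that $P_j\subseteq P_i$. Then each component of $C_{x_j}$ is
null-homotopic or isotopic to a component of $C_{x_i}$. Since $C_{x_i}$ misses
$C_{y_i}$ by (2), the algebraic intersection number of $C_{x_j}$ and $C_{y_i}$ is
zero. By (1), this forces $j=i$.

So $P_1,\dots,P_n$ are pairwise incomparable subsets of a set with at most $3k-3$
elements, and in particular $n\le2^{3k-3}$. A set with three elements does not
have four pairwise incomparable subsets, so also $k\ge3$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKM}
R.~Boyd, T.~Kastenholz and J.~P.~Mutanguha,
\emph{The minimal genus problem for right angled Artin groups},
Geom. Dedicata \textbf{217} (2023); arXiv:2108.02914.

\bibitem{CD}
R.~Charney and M.~W.~Davis,
\emph{Finite $K(\pi,1)$s for Artin groups},
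in Prospects in Topology, Ann. of Math. Stud. 138,
Princeton Univ. Press, 1995, 110--124.

\bibitem{CW}
J.~Crisp and B.~Wiest,
\emph{Embeddings of graph braid and surface groups in right-angled Artin groups
and braid groups}, Algebr. Geom. Topol. \textbf{4} (2004), 439--472.

\bibitem{Droms}
C.~Droms,
\emph{Graph groups, coherence, and three-manifolds},
J. Algebra \textbf{106} (1987), 484--489.

\bibitem{GVS}
D.~A.~Gregory, K.~N.~Vander Meulen and B.~L.~Shader,
\emph{Skew rank decompositions},
Linear Algebra Appl. \textbf{244} (1996), 123--154.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{IMA}
IMA-ISU research group on minimum rank,
\emph{Minimum rank of skew-symmetric matrices described by a graph},
Linear Algebra Appl. \textbf{432} (2010), 2457--2472.

\bibitem{Wedderburn}
J.~H.~M.~Wedderburn, \emph{Lectures on Matrices},
Amer. Math. Soc. Colloq. Publ. 17, 1934.

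\end{thebibliography}
\end{document}
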